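\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\def \P{\mathsf P}
\def \E{\mathsf E}
\def \R{\mathbb R}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[On Berry's conjecture]{On Berry's conjecture and the order of exploration in Bayesian two-armed bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two arms of a Bayesian bandit have the same posterior mean, and one of them has been observed less often. Berry conjectured in 1972 that, for Bernoulli rewards and a finite horizon, it is optimal to pull that arm first. We prove that, for every fixed horizon, this holds once both arms have been observed sufficiently often. The result covers all one-parameter exponential families and non-increasing discount sequences. The prior need only satisfy a moment condition and have full support near the relevant parameter. For beta priors with weights $s<t$ and horizon $n$, we prove the conjecture whenever $n\leq t-s+4$ or $t\geq 4(n-2)^3/27$. For general exponential families some restriction is necessary: for each $n\geq5$ we construct an example, with a fractional difference in information, in which the better known arm is strictly optimal. The unrestricted Bernoulli conjecture remains open.
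\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Consider two arms whose observations belong to the same one-parameter exponential family. Their unknown parameters are independent and have a common prior $\mu$. A decision maker has $n$ pulls left, receives each observation as a reward, and maximizes the expected discounted total. Write $\mu_{t,z}$ for the posterior of an arm that has been observed $t$ times and whose next observation has predictive mean $z$. If the two posteriors are $\alpha$ and $\beta$, let $\Delta_1(\alpha,\beta)$ be the optimal payoff when the first arm is pulled first, minus the optimal payoff when the second arm is pulled first.

Suppose that the arms promise the same immediate reward but rest on different amounts of data. A pull of either arm then earns the same, and a pull of the less known arm should teach more. Is it optimal to begin with that arm? In other words, is it true that
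\begin{equation}\label{main}
\Delta_1(\mu_{s,z},\mu_{t,z})\geq0,\quad s<t\,?
\end{equation}

Berry~\cite{B} conjectured \eqref{main} for Bernoulli observations, an arbitrary prior and uniform discounting. A proof was published by Joshi~\cite{Jo}, but later work treats the conjecture as open, even for beta priors; see \cite{Y1,Y2}. Nothing below relies on \cite{Jo}. Yu~\cite[Section~8]{Y2} extended the conjecture to exponential families with conjugate priors. Background on the finite-horizon problem can be found in \cite{BF,Ja}.

Our first result, Theorem~\ref{thm_general}, establishes \eqref{main}, with strict inequality, for each fixed horizon and all $t>s\geq s_0$. It applies to every exponential family, and the prior need not be conjugate or have a density. The threshold $s_0$ does not depend on $t-s$, although the advantage vanishes as $t\downarrow s$. Our second result, Theorem~\ref{thm_beta}, is not asymptotic. For beta priors with weights $s<t$, it gives \eqref{main} for every mean $z$ as soon as
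\[n\leq t-s+4\quad\text{or}\quad t\geq\tfrac4{27}(n-2)^3.\]
The first condition covers a new treatment that is compared with a standard one whose additional record is as long as the trial. The second leaves, for each horizon, only an explicit bounded set of weights. Our third result, Theorem~\ref{thm_counter}, shows that the common generalization of the conjectures of Berry and Yu, with general priors and real information times, is false at every horizon $n\geq5$.

We do not settle either conjecture in full. For beta priors, our results give no answer when the horizon is long compared with both $t-s$ and $t^{1/3}$. The counterexample has three possible observations and a non-conjugate prior, so it contradicts neither conjecture.

Under infinite-horizon geometric discounting, the theorem of Gittins and Jones~\cite{GJ} reduces \eqref{main} to the monotonicity of an index. Gittins and Wang~\cite{GW} proved this monotonicity for several conjugate models; see also Yao~\cite{Ya} for the normal case. Yu~\cite{Y1,Y2} showed, for general discounting, that the value of a conjugate or Dirichlet bandit decreases in the prior weight of an arm. These are comparisons between two different bandits. The inequality \eqref{main} compares two actions in one bandit, and at a finite horizon no index links the two kinds of statement.

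Our starting point is the paper of Bayraktar and Wang~\cite{BW}, which resolves a conjecture of Ekstr\"om and Wang~\cite{EW}. For arbitrary priors, they show that the next posterior mean decreases in convex order along the level curve $t\mapsto\mu_{t,z}$, and that posterior updating preserves convexity. Applied to a call payoff, their first theorem is exactly \eqref{main} for $n=2$. For longer horizons the advantage is a difference of two convex functions, and the convex order does not determine its sign. Indeed, their arguments apply to the model of Theorem~\ref{thm_counter}, in which \eqref{main} fails.

Both positive results come from exchanging the future observations of the two arms. We compare the bandit in which the less known arm produces a history $\omega$ and the better known arm produces $\omega'$ with the bandit in which the histories are interchanged. For empty histories, the two advantages differ by twice the quantity in \eqref{main}. A history with average above $z$ raises the mean of the less known arm by more than that of the other arm, so it contributes to the difference with the right sign. A history with average below $z$ contributes with the wrong sign. However, in Berry's recursion for the advantage, a history matters only as long as the arm just pulled is preferred at the next stage. The task is therefore to show that unfavorable histories are discarded by the recursion. For general priors we do this in a random-walk limit. For beta priors we do it exactly, using the fact that fractions with small denominators cannot be close to each other.

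Section~\ref{sec_setup} contains the recursion, an expansion of the posterior along level curves, and the analysis of the limiting bandit. The two positive results are proved in Section~\ref{sec_main}. Examples and the counterexample follow in Section~\ref{sec_eg}.

\section{Problem setup and the posterior expansion}\label{sec_setup}
Let $\nu$ be a $\sigma$-finite measure on $\R$ that is not a point mass, and put $B(u):=\log\int\e^{ux}\nu(\ud x)$. We assume that the interior $N^\circ$ of $\{B<\infty\}$ is nonempty. For $u\in N^\circ$, the law
\[P_u(\ud x):=\e^{ux-B(u)}\nu(\ud x)\]
has mean $\theta=\theta(u):=B'(u)$, which is strictly increasing in $u$.

An \emph{arm} is a probability measure $\alpha$ on $N^\circ$ under which $\theta$ is integrable, and its mean is $m(\alpha):=\int\theta\,\ud\alpha$. A \emph{history} is a finite sequence $\omega$ of observations. We denote its length by $|\omega|$, the resulting posterior by $\alpha^\omega$, and the history extended by an observation $\xi$ by $\omega\xi$. The symbol $\E_\alpha$ denotes expectation over $\xi$ under the predictive law $\int P_u\,\alpha(\ud u)$. Null sets of histories are ignored.

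Fix discount factors $a_1\geq\cdots\geq a_n>0$, and set $a_{n+1}:=0$ and $w_k:=a_k-a_{k+1}\geq0$. With $V_{n+1}:=0$, the optimal payoff from stage $k$ onwards is $V_k:=\max\{V_k^1,V_k^2\}$, where
\begin{align*}
V_k^1(\alpha,\beta)&:=a_km(\alpha)+\E_\alpha V_{k+1}(\alpha^\xi,\beta),\\
V_k^2(\alpha,\beta)&:=a_km(\beta)+\E_\beta V_{k+1}(\alpha,\beta^\xi).
\end{align*}
The advantage $\Delta_k:=V_k^1-V_k^2$ satisfies $\Delta_k(\beta,\alpha)=-\Delta_k(\alpha,\beta)$. Write $x^\pm:=\max\{\pm x,0\}$. Insert $V_{k+1}=V_{k+1}^2+\Delta_{k+1}^+$ in the first equation and $V_{k+1}=V_{k+1}^1+\Delta_{k+1}^-$ in the second. The terms containing $V_{k+2}$ cancel, and we obtain Berry's recursion \cite{B}:
\begin{equation}\label{eq_rec}
\Delta_k(\alpha,\beta)=w_k\bigl(m(\alpha)-m(\beta)\bigr)+\E_\alpha\Delta_{k+1}^+(\alpha^\xi,\beta)-\E_\beta\Delta_{k+1}^-(\alpha,\beta^\xi),
\end{equation}
with $\Delta_{n+1}:=0$.

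We say that $\tilde\alpha$ \emph{dominates $\alpha$ to order $j$} if, after every common history of length at most $j$, the predictive law of $\tilde\alpha$ is stochastically at least as large as that of $\alpha$. If $\ud\tilde\alpha/\ud\alpha$ is non-decreasing, this holds to every order. The next lemma is a version of a known monotonicity property; see \cite{B,RW} and \cite[Proposition~1]{Y2}.

\begin{lemma}\label{lem_dom}
If $\tilde\alpha$ dominates $\alpha$ to order $n-k$, then $\Delta_k(\tilde\alpha,\beta)\geq\Delta_k(\alpha,\beta)$ for every arm $\beta$.
\end{lemma}
\begin{proof}
We use downward induction on $k$ in \eqref{eq_rec}. The first terms are ordered because $m(\tilde\alpha)\geq m(\alpha)$, which also settles the case $k=n$. The third terms are ordered by the induction hypothesis. The induction hypothesis further shows that $\Delta_{k+1}(\tilde\alpha^\xi,\beta)\geq\Delta_{k+1}(\alpha^\xi,\beta)$. It also shows that the right-hand side is non-decreasing in $\xi$, since $\alpha^\xi$ increases with $\xi$ in likelihood ratio. The ordering of the predictive laws then orders the second terms.
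\end{proof}

Now let $\mu$ be a prior on $N^\circ$ such that
\begin{equation}\label{assump}
\int W\ud\mu<\infty,\quad W(u):=(1+|\theta(u)|)(1+|u|+|B(u)|).
\end{equation}
As in \cite{BW}, the information time $t\geq0$ is real, and $\mu_{t,z}$ is the probability measure proportional to $\e^{uy-tB(u)}\mu(\ud u)$, with $y=y(t,z)$ chosen so that $m(\mu_{t,z})=z$. The mean is strictly increasing in $y$ for non-degenerate $\mu$, so $y(t,z)$ is unique when it exists. We let $\mu_{\infty,z}$ be the point mass at the parameter with mean $z$.

The following proposition says that, for large $s$, the signed measure $\mu_{s,z}-\mu_{t,z}$ acts like a positive multiple of a second derivative. The error is small relative to this multiple, however close $t$ is to $s$.

\begin{proposition}\label{prop_exp}
Assume \eqref{assump}. Let $J\subseteq\supp\mu$ be an open interval in $N^\circ$, let $z_0\in B'(J)$, and define
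\[\psi(\theta):=\sqrt{1+(\theta-z_0)^2},\quad v_t=v_t(z):=\int\psi(\theta)\,\ud\mu_{t,z}-\psi(z).\]
For large $t$ and $z$ near $z_0$, the posterior $\mu_{t,z}$ exists and $v_t$ is strictly decreasing in $t$. Moreover, $v_t\to0$ as $t\to\infty$, uniformly for such $z$. Let $F$ be a continuous map from $B'(N^\circ)$ to a Banach space that is twice continuously differentiable near $z_0$ and satisfies $\|F(\theta)\|\leq C(1+|\theta|)$. Then
\begin{equation}\label{eq_exp}
\frac1{v_s-v_t}\int F(\theta)\,\ud(\mu_{s,z}-\mu_{t,z})\longrightarrow F''(z_0)
\end{equation}
as $s\to\infty$ and $z\to z_0$, uniformly in $t\in(s,\infty]$.
\end{proposition}
\begin{proof}
We first locate the level curves. For $\zeta=B'(u_\zeta)\in B'(J)$, let
\[\varphi_\zeta(u):=B(u)-B(u_\zeta)-\zeta(u-u_\zeta)\geq0,\]
and let $\pi_{r,\zeta}$ be the probability measure proportional to $\e^{-r\varphi_\zeta}\mu$. This is the posterior at time $r$ with $y=r\zeta$. Restrict $\zeta$ to a compact neighborhood of $z_0$ in $B'(J)$, and fix a small $\delta>0$. By strict convexity, there is $c>0$ such that $\varphi_\zeta\geq10c$ on $\{|\theta-\zeta|\geq\delta\}$. Since $J\subseteq\supp\mu$, the numbers $\mu(\varphi_\zeta\leq c)$ are bounded away from zero. Hence
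\begin{equation}\label{eq_tail}
\int_{\{|\theta-\zeta|\geq\delta\}}W\ud\pi_{r,\zeta}\leq C\e^{-9cr},
\end{equation}
where $C$ denotes constants independent of $r$, $\zeta$ and $z$. As $\delta$ is arbitrary, $m(\pi_{r,\zeta})\to\zeta$ uniformly. The mean is continuous and increasing in $\zeta$. Thus, for $z$ near $z_0$ and $r$ large, $\mu_{r,z}=\pi_{r,\zeta}$ for some $\zeta=\zeta(r,z)$, and $\zeta(r,z)\to z$ uniformly. By \eqref{eq_tail}, the integral of a continuous function of $\theta$ with linear growth converges to its value at $z$, uniformly in $z$. In particular, $v_r\to0$.

Next we differentiate along the level curve, following \cite[Section~2]{BW}. This is justified by \eqref{assump}, because $\e^{-r\varphi_\zeta}\leq1$. With moments taken under $\mu_{r,z}$, we have $\partial_r\mu_{r,z}=G_r\mu_{r,z}$, where
\[G_r=\frac{\Cov(\theta,B)}{\Cov(\theta,u)}(u-\E u)-(B-\E B),\quad \E G_r=\E[\theta G_r]=0.\]
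Let $U_1,U_2,U_3$ be independent with law $\mu_{r,z}$, and write $[f_1,f_2,f_3]:=\det(f_i(U_j))$. The basic composition formula \cite{K} states that
\[\E\bigl([f_1,f_2,f_3][h_1,h_2,h_3]\bigr)=6\det\bigl(\E[f_ih_j]\bigr).\]
Apply it to $(1,\theta,g(\theta))$ and $(1,u,G_r)$, where $g$ has linear growth. Since $[1,u,G_r]=-[1,u,B]$, we get
\begin{equation}\label{eq_det}
-\E[g(\theta)G_r]=\frac{\E\bigl([1,\theta,g(\theta)]\,[1,u,B]\bigr)}{6\Cov(\theta,u)}.
\end{equation}
The product of the determinants is symmetric in $U_1,U_2,U_3$. If $g$ is convex, both are non-negative when $U_1<U_2<U_3$. Therefore $\int g(\theta)\,\ud\mu_{r,z}$ is non-increasing in $r$. This convex ordering of the posteriors is known \cite{W,Y2}, but \eqref{eq_det} also bounds its size from below.

Choose three disjoint non-degenerate compact intervals in $J$, so close to $u_{z_0}$ that $\varphi_\zeta\leq c$ on them for all $\zeta$ near $z_0$. For $z$ near $z_0$ and $r$ large, each of them has $\mu_{r,z}$-probability at least $\e^{-cr}/C$. Also, $\int W\ud\mu_{r,z}\leq C$ by \eqref{eq_tail}. Writing the covariance as $\frac12\E[(\theta(U_1)-\theta(U_2))(U_1-U_2)]$, we find
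\[\e^{-2cr}/C\leq\Cov(\theta,u)\leq C,\quad (1+|\theta|)|G_r|\leq C\e^{2cr}W.\]
Since $\psi$ and $B$ are strictly convex, \eqref{eq_det} gives $-\partial_rv_r\geq\e^{-3cr}/C>0$. Put $I:=[z_0-2\delta,z_0+2\delta]$. Together with \eqref{eq_tail}, these bounds yield
\begin{equation}\label{eq_ratio}
\int_{\{\theta\notin I\}}(1+|\theta|)|G_r|\,\ud\mu_{r,z}\leq C\e^{-7cr}\leq C\e^{-4cr}(-\partial_rv_r).
\end{equation}

Finally, let $R:=F-\psi F''(z_0)$, so that $R''(z_0)=0$. Given $\varepsilon>0$, take $\delta$ so small that $\|R''\|\leq\varepsilon\psi''$ on $I$. Let $\tilde R$ be the continuously differentiable map that equals $R$ on $I$ and is affine on each side of $I$. For every linear functional $\ell$ of norm one, $\varepsilon\psi-\ell(\tilde R)$ is convex. The convex ordering therefore gives
\[\Bigl\|\int\tilde R(\theta)\,\ud(\mu_{s,z}-\mu_{t,z})\Bigr\|\leq\varepsilon(v_s-v_t),\quad s<t<\infty.\]
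The difference $R-\tilde R$ vanishes on $I$ and has linear growth. Integrating \eqref{eq_ratio} over $r\in[s,t]$ bounds its contribution by $C\e^{-4cs}(v_s-v_t)$. This proves \eqref{eq_exp} for finite $t$, and the case $t=\infty$ follows by letting $t\to\infty$ in the bounds.
\end{proof}

In the limit described by Proposition~\ref{prop_exp}, the two posterior means move like random walks, and the steps of the better known arm are smaller by a factor $\rho\in[0,1]$. We now compare the two first pulls in this limiting bandit. The step distribution may be arbitrarily skewed.

\begin{lemma}\label{lem_walk}
Let $\eta$ be a non-degenerate random variable with mean zero, and let $\rho\in[0,1]$. Define $F_{n+1}:=0$ and
\[F_k(d):=w_kd+\E F_{k+1}^+(d+\eta)-\E F_{k+1}^-(d-\rho\eta),\quad d\in\R,\quad 1\leq k\leq n.\]
If $\rho=1$, then $F_k(d)$ has the sign of $d$. If $\rho<1$, then $F_k(0)>0$ for $k<n$.
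\end{lemma}
\begin{proof}
Each $F_k$ is strictly increasing. This is clear for $F_n(d)=a_nd$. Suppose that it holds for $F_{k+1}$, and let $d<d'$. All three terms of $F_k$ are non-decreasing. On $\{\eta>0\}$ we have $F_{k+1}(d'+\eta)>F_{k+1}(d-\rho\eta)$, so either the first of these numbers is positive or the second is negative. In both cases one of the last two terms increases strictly on that outcome, and hence $F_k(d')>F_k(d)$. If $\rho=1$, induction shows that $F_k$ is odd, which proves the first claim.

Let $\rho<1$ and $H_k(d):=F_k(d)+F_k(-\rho d)$. We show that $H_k(0)\geq0$ and that $H_k(d)>0$ for $d>0$. This holds for $k=n$. Suppose that it holds for $k+1$. Then $F_{k+1}(0)\geq0$, and
\begin{equation}\label{eq_walk}
F_{k+1}^+(x)\geq F_{k+1}^-(-\rho x),\quad x\in\R,
\end{equation}
with strict inequality for $x>0$. Indeed, the right-hand side vanishes for $x\leq0$, while for $x>0$ the number $F_{k+1}(x)$ exceeds both $0$ and $-F_{k+1}(-\rho x)$. For $d\geq0$,
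\begin{align*}
H_k(d)=w_k(1-\rho)d&+\E\bigl[F_{k+1}^+(d+\eta)-F_{k+1}^-(-\rho(d+\eta))\bigr]\\
&+\E\bigl[F_{k+1}^+(\eta-\rho d)-F_{k+1}^-(d-\rho\eta)\bigr].
\end{align*}
The first expectation is positive by \eqref{eq_walk}. The second is non-negative by \eqref{eq_walk}, because $d-\rho\eta\geq-\rho(\eta-\rho d)$ and $F_{k+1}^-$ is non-increasing. Thus $H_k(d)>0$ for all $d\geq0$, and $d=0$ gives $F_k(0)>0$.
\end{proof}

\section{Optimality of the less known arm}\label{sec_main}
We begin with general exponential families. When the two arms have nearly the same amount of information, the limit in Lemma~\ref{lem_walk} has $\rho=1$ and both first pulls are optimal in it. The sign of the advantage is then decided at the next order, which we reach by exchanging the histories.

\begin{theorem}\label{thm_general}
Assume \eqref{assump}. Let $J\subseteq\supp\mu$ be an open interval in $N^\circ$, and let $K\subset B'(J)$ be compact. For every $n\geq2$ and $a_1\geq\cdots\geq a_n>0$, there is $s_0$ such that
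\[\Delta_1(\mu_{s,z'},\mu_{t,z})>0\]
whenever $s_0\leq s<t$, $z\in K$, and $z'\geq z$ is a mean attainable at time $s$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_dom}, it suffices to take $z'=z$. If the theorem fails, there is a sequence of triples $(s,t,z)$ with $s\to\infty$, $t>s$ and $z\to z_0\in K$, along which $\alpha:=\mu_{s,z}$ and $\beta:=\mu_{t,z}$ satisfy $\Delta_1(\alpha,\beta)\leq0$. All limits below are taken along this sequence or a subsequence. With $v$ as in Proposition~\ref{prop_exp}, we may assume that $v_t/v_s\to\rho\in[0,1]$.

Let $B'(u_0)=z_0$ and $\kappa:=2/B''(u_0)$. Under the reference measure $\P$, all observations of both arms are independent with law $P_{u_0}$. For $\omega=(x_1,\ldots,x_k)$, define
\[S(\omega):=\sum_{i=1}^k(x_i-z_0),\quad L_\theta(\omega):=\prod_{i=1}^k\frac{\ud P_u}{\ud P_{u_0}}(x_i),\quad\theta=B'(u).\]
For fixed $k$, the map $\theta\mapsto L_\theta\in L^1(\P)$ is continuous and has norm one. Near $z_0$ it is smooth, because $P_{u_0}$ has exponential moments. At $z_0$ its value is $1$ and its derivative is $S/B''(u_0)$. Put
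\[M_r:=\int L_\theta\,\ud\mu_{r,z},\quad N_r:=\int(\theta-z)L_\theta\,\ud\mu_{r,z}.\]
Apply Proposition~\ref{prop_exp} to $L_\theta$ and $(\theta-z_0)L_\theta$, with the pairs of times $(s,t)$, $(s,\infty)$ and $(t,\infty)$. Since $M_\infty=L_z$ and $N_\infty=0$, we obtain, in $L^1(\P)$,
\begin{gather}
M_r\to1,\quad N_r/v_r\to\kappa S\quad\text{for }r\in\{s,t\},\label{eq_first}\\
M_s-M_t=O(v_s-v_t),\quad (N_s-N_t)/(v_s-v_t)\to\kappa S.\label{eq_second}
\end{gather}

For histories with $k:=|\omega|+|\omega'|+1\leq n$, define the weighted advantage
\[A(\omega,\omega'):=M_s(\omega)M_t(\omega')\Delta_k(\alpha^\omega,\beta^{\omega'}),\]
and let $A:=0$ for longer pairs. The predictive law of $\alpha^\omega$ has density $M_s(\omega\xi)/M_s(\omega)$ with respect to $P_{u_0}$, and similarly for $\beta^{\omega'}$. If $\E_\xi$ denotes integration over $\xi\sim P_{u_0}$, then \eqref{eq_rec} becomes
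\begin{equation}\label{eq_A}
A(\omega,\omega')=w_kc(\omega,\omega')+\E_\xi A^+(\omega\xi,\omega')-\E_\xi A^-(\omega,\omega'\xi),
\end{equation}
where $c(\omega,\omega'):=N_s(\omega)M_t(\omega')-M_s(\omega)N_t(\omega')$. The two histories are independent under $\P$, so the $L^1$-norm of each product is the product of the norms. Hence \eqref{eq_first} gives $c/(\kappa v_s)\to S(\omega)-\rho S(\omega')$. The maps $x\mapsto x^\pm$ are Lipschitz, and downward induction in \eqref{eq_A} yields
\begin{equation}\label{eq_limit}
\frac{A(\omega,\omega')}{\kappa v_s}\longrightarrow F_k\bigl(S(\omega)-\rho S(\omega')\bigr)\quad\text{in }L^1(\P).
\end{equation}
Here $F_k$ is the function of Lemma~\ref{lem_walk} with $\eta=\xi-z_0$. Since $A(\emptyset,\emptyset)=\Delta_1(\alpha,\beta)\leq0$, that lemma forces $\rho=1$.

We now exchange the histories. Let $\bar A(\omega,\omega'):=-A(\omega',\omega)$, which is the weighted advantage of the better known arm when it carries the history $\omega$. The difference $H:=A-\bar A$ is symmetric, and $H(\emptyset,\emptyset)=2\Delta_1(\alpha,\beta)$. Add \eqref{eq_A} to the same equation with $\omega$ and $\omega'$ interchanged. With $h(\omega,\omega'):=c(\omega,\omega')+c(\omega',\omega)$, this gives
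\[H(\omega,\omega')=w_kh(\omega,\omega')+\E_\xi(A^+-\bar A^+)(\omega\xi,\omega')+\E_\xi(A^+-\bar A^+)(\omega'\xi,\omega).\]
Since $x^+-y^+\geq\ind_{\{y>0\}}(x-y)$, it follows that
\begin{equation}\label{eq_H}
\begin{split}
H(\omega,\omega')\geq w_kh(\omega,\omega')&+\E_\xi\bigl[\ind_{\{\bar A(\omega\xi,\omega')>0\}}H(\omega\xi,\omega')\bigr]\\
&+\E_\xi\bigl[\ind_{\{\bar A(\omega'\xi,\omega)>0\}}H(\omega,\omega'\xi)\bigr].
\end{split}
\end{equation}

A sequence $\pi\in\{1,2\}^j$, with $0\leq j\leq n-1$, prescribes an order in which the two histories are extended from $(\emptyset,\emptyset)$. Let $(\omega_\pi,\omega'_\pi)$ be the final pair. Let $\Omega_\pi$ be the event that $\bar A$ is positive after each step, when the history just extended is used as its first argument. Iteration of \eqref{eq_H} gives
\begin{equation}\label{eq_paths}
2\Delta_1(\alpha,\beta)\geq\sum_{|\pi|\leq n-1}w_{|\pi|+1}\E\bigl[\ind_{\Omega_\pi}h(\omega_\pi,\omega'_\pi)\bigr].
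\end{equation}
The terms of $h$ that involve only $M_t$ and $N_t$ cancel, so that
\begin{align*}
h(\omega,\omega')={}&(N_s-N_t)(\omega)M_t(\omega')-(M_s-M_t)(\omega)N_t(\omega')\\
&+(N_s-N_t)(\omega')M_t(\omega)-(M_s-M_t)(\omega')N_t(\omega).
\end{align*}
By \eqref{eq_first}, $M_t\to1$ and $N_t\to0$. Thus \eqref{eq_second} implies
\begin{equation}\label{eq_h}
\frac{h(\omega_\pi,\omega'_\pi)}{\kappa(v_s-v_t)}\longrightarrow Z_\pi:=S(\omega_\pi)+S(\omega'_\pi)\quad\text{in }L^1(\P).
\end{equation}

Pass to a subsequence along which \eqref{eq_limit} holds almost surely. As $\rho=1$, the limit of $\bar A(\omega,\omega')/(\kappa v_s)$ has the sign of $S(\omega)-S(\omega')$. Consider an outcome that belongs to $\Omega_\pi$ infinitely often along the sequence. After each step of $\pi$, the value of $S$ on the extended history is then at least its value on the other history. Both values start at zero, so by induction both remain non-negative. Hence $\ind_{\Omega_\pi}Z_\pi^-\to0$ almost surely, and dominated convergence gives
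\[\liminf\E[\ind_{\Omega_\pi}Z_\pi]\geq0\quad\text{for every }\pi.\]
Now take $\pi=(1,\ldots,1)$ of length $n-1$. Almost every outcome for which all observations in $\omega_\pi$ exceed $z_0$ belongs to $\Omega_\pi$ eventually. These outcomes have positive probability and $Z_\pi>0$ on them, so for this $\pi$ the lower limit is positive by Fatou's lemma. Its weight in \eqref{eq_paths} is $w_n=a_n>0$. By \eqref{eq_paths} and \eqref{eq_h},
\[\liminf\frac{\Delta_1(\alpha,\beta)}{v_s-v_t}>0,\]
a contradiction.
\end{proof}

Theorem~\ref{thm_general} gives no value for $s_0$. For Bernoulli observations with beta priors, the exchange can be carried out without passing to a limit. We call $\operatorname{Beta}(tz,t(1-z))$ the beta arm with weight $t$ and mean $z$. Let $d(z)$ be the denominator of $z$ in lowest terms, with $d(z):=\infty$ for irrational $z$.

\begin{theorem}\label{thm_beta}
Let $0<s\leq t$ and $z\in(0,1)$. Suppose that
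\begin{equation}\label{eq_cond}
t\geq(1-z)\min\{l,d(z)\}\,j\,(l-1-t+s)
\end{equation}
for all integers $j,l\geq1$ with $j+l\leq n-2$. Let $\alpha$ be a beta arm with weight $s$ and mean at least $z$, and let $\beta$ be a beta arm with weight $t$ and mean at most $z$. Then $\Delta_1(\alpha,\beta)\geq0$ for all $a_1\geq\cdots\geq a_n>0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_dom} and antisymmetry, we may assume that both means equal $z$. We use induction on $n$, the case $n=1$ being trivial. For a history $\omega$ of length $k$ with $i$ successes, call $S(\omega):=i-kz$ its excess. Then
\begin{equation}\label{eq_means}
m(\alpha^\omega)=z+\frac{S(\omega)}{s+k},\quad m(\beta^\omega)=z+\frac{S(\omega)}{t+k}.
\end{equation}
For histories of lengths $k=|\omega|$ and $l=|\omega'|$ with $k+l\leq n-1$, put
\[A(\omega,\omega'):=\Delta_{k+l+1}(\alpha^\omega,\beta^{\omega'}),\quad\bar A(\omega,\omega'):=\Delta_{k+l+1}(\beta^\omega,\alpha^{\omega'}).\]

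We first show that the recursion discards unfavorable histories:
\begin{equation}\label{eq_barrier}
S(\omega)<0\leq S(\omega')\quad\implies\quad\bar A(\omega,\omega')\leq0.
\end{equation}
Note that $k\geq1$ here. Suppose first that $s+l\leq t+k$. Then $\alpha^{\omega'}$ has the smaller weight, and $z$ separates the two means. The claim follows from the induction hypothesis, applied to the weights $s+l$ and $t+k$ and the horizon $n-k-l$, once \eqref{eq_cond} is checked for these data. Let $j',l'\geq1$ satisfy $j'+l'\leq n-k-l-2$. The right-hand side to be bounded is
\[(1-z)\min\{l',d(z)\}\,j'\,(l'+l-k-1-t+s).\]
If it is positive, it is at most the right-hand side of \eqref{eq_cond} at the pair $(j',l'+l)$. It is therefore at most $t\leq t+k$, as required.

Suppose next that $L:=(s+l)-(t+k)>0$, so that $l>k$. Let $i$ and $i'$ be the numbers of successes in $\omega$ and $\omega'$. The quantity
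\[kS(\omega')+l|S(\omega)|=ki'-li\]
is a positive integer, and hence $S(\omega')+|S(\omega)|\geq1/l$. If $z$ is rational, we also have $|S(\omega)|\geq1/d(z)$. Give both arms a further common history of length $j\leq n-k-l-1$ and excess $x\leq j(1-z)$. By \eqref{eq_means}, the updated mean of $\alpha^{\omega'}$ minus that of $\beta^\omega$ has the sign of
\begin{align*}
&(S(\omega')+x)(t+k+j)-(S(\omega)+x)(s+l+j)\\
&\quad=S(\omega')(t+k+j)+|S(\omega)|(s+l+j)-Lx\\
&\quad\geq\frac{t}{\min\{l,d(z)\}}-(1-z)j(l-1-t+s).
\end{align*}
This is non-negative for $j=0$, and also for $j\geq1$ by \eqref{eq_cond}, since $j+l\leq n-2$. Thus $\alpha^{\omega'}$ dominates $\beta^\omega$ to order $n-k-l-1$. Lemma~\ref{lem_dom} gives $\bar A(\omega,\omega')\leq\Delta_{k+l+1}(\alpha^{\omega'},\alpha^{\omega'})=0$, which proves \eqref{eq_barrier}.

We next prove, by downward induction on $k+l$, that
\begin{equation}\label{eq_exchange}
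S(\omega)\geq0,\quad S(\omega')\geq0\quad\implies\quad A(\omega,\omega')\geq\bar A(\omega,\omega').
\end{equation}
By \eqref{eq_rec} and antisymmetry, $A(\omega,\omega')-\bar A(\omega,\omega')=T(\omega,\omega')+T(\omega',\omega)$, where
\[T(\omega,\omega'):=w_{k+l+1}\bigl(m(\alpha^\omega)-m(\beta^\omega)\bigr)+\E_{\alpha^\omega}A^+(\omega\xi,\omega')-\E_{\beta^\omega}\bar A^+(\omega\xi,\omega').\]
The expectations are absent when $k+l=n-1$. Since $S(\omega)\geq0$, we have $m(\alpha^\omega)\geq m(\beta^\omega)$ by \eqref{eq_means}. These means are also the two success probabilities, and $A(\omega\xi,\omega')$ is non-decreasing in $\xi$ by Lemma~\ref{lem_dom}. Consequently,
\[T(\omega,\omega')\geq\E_{\beta^\omega}\bigl[A^+(\omega\xi,\omega')-\bar A^+(\omega\xi,\omega')\bigr].\]
The integrand is non-negative by the induction hypothesis if $S(\omega\xi)\geq0$, and by \eqref{eq_barrier} otherwise. The same argument applies to $T(\omega',\omega)$, and \eqref{eq_exchange} follows. For empty histories it reads $\Delta_1(\alpha,\beta)\geq-\Delta_1(\alpha,\beta)$.
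\end{proof}

\begin{corollary}\label{cor_beta}
Consider two beta arms with weights $s<t$, and suppose that the first has at least the mean of the second. If
\[n\leq t-s+4\quad\text{or}\quad t\geq\tfrac4{27}(n-2)^3,\]
then it is optimal to begin with the first arm, for all $a_1\geq\cdots\geq a_n>0$.
\end{corollary}
\begin{proof}
Take $z$ between the two means. In the first case $l\leq n-3\leq t-s+1$, so the right-hand side of \eqref{eq_cond} is not positive. In the second case it is at most $l^2j\leq\frac4{27}(l+j)^3\leq t$.
\end{proof}

\begin{remark}
Condition \eqref{eq_cond} is used only to prove \eqref{eq_barrier}. It is needed because the arm that was less known at the start may overtake the other one in weight. The other arm may then be preferred for its exploration value although its mean is below $z$. To extend the argument to all beta priors and horizons, one would have to show that such states are not reached in the recursion, or that their contribution is outweighed. We have not been able to do this.
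\end{remark}

\section{Examples and a counterexample}\label{sec_eg}
\subsection{The settings of Berry and Yu}
Replacing $\mu$ by one of its posteriors only shifts the information time. It is therefore enough that \eqref{assump} holds for one posterior.

\begin{example}
Let the observations be Bernoulli, and let $\mu$ be any prior for the success probability $\theta$ whose support contains an open interval $I$. Here $W\leq C(1+|\log\theta|+|\log(1-\theta)|)$, so \eqref{assump} holds after one success and one failure. Theorem~\ref{thm_general} then proves Berry's conjecture at each fixed horizon, for means in a compact subset of $I$ and sufficiently large sample sizes. The prior may be singular or purely atomic.
\end{example}

\begin{example}
Suppose that $\{B<\infty\}$ is open. The conjugate prior with density proportional to $\e^{t(zu-B(u))}$ has mean $z$ and full support; see \cite{DY}. It satisfies \eqref{assump}. Indeed, with $\varphi_z$ as in the proof of Proposition~\ref{prop_exp}, we have $W\leq C(1+|\varphi_z'|)(1+\varphi_z)$, which is integrable against $\e^{-t\varphi_z(u)}\ud u$. Hence Yu's conjecture holds for each fixed finite non-increasing discount sequence when both prior weights are large. This includes Poisson and exponential observations with gamma priors.
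\end{example}

\begin{example}
Compare a uniform prior with a $\operatorname{Beta}(50,50)$ prior. Then $s=2$, $t=100$ and $z=\frac12$, and \eqref{eq_cond} reduces to $j(l-99)\leq100$. By Theorem~\ref{thm_beta}, the arm with the uniform prior is an optimal first pull for all $n\leq121$.
\end{example}

\subsection{A bandit in which the better known arm comes first}
The threshold $s_0$ cannot be dispensed with for arbitrary exponential families and priors. In the following construction, two identical arms are optimally pulled in the order $1,1,2,1,1,\ldots$ as long as nothing decisive is observed. We then give one arm a small probability $\tau$ of being excellent, and lower it otherwise so as to preserve its mean. One pull detects the excellent type. To leading order, the change adds $n\tau-(n-1)\tau$ to the payoff if this arm is pulled first, and $(n-2)\tau-\tau$ if the other arm is pulled first. The second gain is larger when $n\geq5$.

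\begin{theorem}\label{thm_counter}
Let $n\geq5$ and $a_1=\cdots=a_n=1$. For every sufficiently small $t>0$, there are an exponential family on $\{-1,0,1\}$ and a prior $\mu$ with four atoms and mean $z$ such that
\[\Delta_1(\mu_{0,z},\mu_{t,z})<0.\]
\end{theorem}
\begin{proof}
We first work in a degenerate model, in which an arm of type $\theta\in[-1,1]$ produces $1$, $0$ and $-1$ with probabilities
\[Q_\theta(1)=\theta^+,\quad Q_\theta(0)=1-|\theta|,\quad Q_\theta(-1)=\theta^-.\]
For finite measures $\alpha,\beta$ on the types, let $D_r(\alpha,\beta)$ be the advantage with $r$ pulls remaining, multiplied by the two total masses. Then $D_1(\alpha,\beta)=\iint(\theta-\theta')\alpha(\ud\theta)\beta(\ud\theta')$, and \eqref{eq_rec} becomes
\[D_r(\alpha,\beta)=\sum_\xi D_{r-1}^+(Q_\cdot(\xi)\alpha,\beta)-\sum_\xi D_{r-1}^-(\alpha,Q_\cdot(\xi)\beta),\quad r\geq2.\]
Two facts follow by induction on $r$:
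\begin{enumerate}[(a)]
\item If every type of $\alpha$ is at least every type of $\beta$, then $D_r(\alpha,\beta)=D_1(\alpha,\beta)\geq0$.
\item If all types of $\alpha$ are negative and $\beta$ has positive mean, then $D_r(\alpha,\beta)\leq0$.
\end{enumerate}

\emph{The priors.} Put $f(j):=(n-2-2j)(4n+4j-15)/12$. This function is strictly decreasing for $j=0,1,\ldots$, and $f(1)>0$. Fix $\lambda\in(f(1),f(0))$. We shall choose $p>0$ small, then $h>0$ small, and then $\tau>0$ small. Set
\[q:=1-p,\quad b:=\frac pq\Bigl(n-\frac52+\lambda p\Bigr),\quad\kappa:=\frac{q-p/2}{2p},\]
and define
\begin{gather*}
\gamma:=\tfrac b2(1+\kappa h)\delta_{-p+qh}+\tfrac b2(1-\kappa h)\delta_{-p-qh},\\
\beta:=\delta_p+\gamma,\quad\alpha:=\delta_p+(1+\sigma)\gamma+\tau\delta_1.
\end{gather*}
The number $\sigma$ is chosen so that $\alpha$ and $\beta$ have the same normalized mean, which amounts to
\begin{equation}\label{eq_sigma}
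\sigma\int(p-\theta)\,\ud\gamma=\tau\Gamma,\quad\Gamma:=\int(1-\theta)\,\ud\beta.
\end{equation}
Let $\alpha_i:=Q_\cdot(0)^i\alpha$ be the unnormalized posterior after $i$ zeros, and put
\[M_\alpha(i):=q^{-i}\int\ud\alpha_i,\quad\chi_\alpha(i):=q^{-i}\int(p-\theta)\,\ud\alpha_i.\]
We use the same notation for $\beta$. For small parameters, $\alpha_i$ and $\beta_i$ have positive means for all $i\leq n$.

\emph{The recursion along zeros.} Define $U(i,j):=q^{-i-j}D_{n-i-j}(\alpha_i,\beta_j)$ for $i+j\leq n-1$, and $U:=0$ otherwise. By (b), an observation $-1$ contributes nothing to the recursion for $U$. By (a), the contribution of an observation $1$ is given by $D_1$, except when it comes from the second arm and $i=0$. In that case, (a) and the recursion give $D_r(\alpha,\delta_p)=-\chi_\alpha(0)+(r-1)\tau q<0$ for small $\tau$. Therefore
\begin{equation}\label{eq_U}
U(i,j)=R(i,j)+q\bigl(U^+(i+1,j)-U^-(i,j+1)\bigr),
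\end{equation}
where
\[R(i,j):=M_\alpha(i)\chi_\beta(j)-\chi_\alpha(i)M_\beta(j)\]
for $i+j=n-1$, and
\[R(i,j):=p\bigl(\chi_\beta(j)-\chi_\alpha(i)\bigr)+\ind_{\{i=0\}}\tau\bigl(qM_\beta(j)+\chi_\beta(j)+(n-2-j)pq\bigr)\]
for $i+j\leq n-2$.

\emph{The symmetric problem.} Let $\tau=0$, so that $\alpha=\beta$ and $U$ is antisymmetric. The atoms of $\gamma$ have $Q_\theta(0)=q(1\pm h)$. Hence $M_\beta(i)=1+G(i)$ and $\chi_\beta(i)=(1+p)G(i)-qG(i+1)$, where
\[G(i)=b\Bigl(1+h^2\bigl(\kappa i+\tfrac12i(i-1)\bigr)\Bigr)+O(h^4).\]
With $g(i):=i(i-\frac32)$, the choice of $\kappa$ gives $\chi_\beta(0)=2pb+O(h^2)$ and
\begin{align*}
2p\bigl(G(i)-G(0)\bigr)&=bh^2\bigl(qi+pg(i)\bigr)+O(h^4),\\
\chi_\beta(i)-\chi_\beta(0)&=bph^2g(i)+O(h^4).
\end{align*}
Thus $R(i,j)=bp^2h^2(g(j)-g(i))+O(h^4)$ for $i+j\leq n-2$. For $i+j=n-1$ we have $g(i)-g(j)=(i-j)(n-\frac52)$, and the choice of $b$ gives
\[R(i,j)=bh^2\bigl(p(g(j)-g(i))+bq(i-j)\bigr)+O(h^4)=bp^2h^2\lambda(i-j)+O(h^4).\]
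As $h\to0$ and then $p\to0$, the array $U/(bp^2h^2)$ therefore converges to the antisymmetric array $\hat U$ with $\hat U(i,j)=\lambda(i-j)$ for $i+j=n-1$ and
\[\hat U(i,j)=g(j)-g(i)+\hat U^+(i+1,j)-\hat U^-(i,j+1),\quad i+j\leq n-2.\]
Direct summation shows that, for $2j\leq n-2$,
\[\sum_{i=j+1}^{n-2-j}\bigl(g(i)-g(j)\bigr)=(n-1-2j)f(j).\]
For $j\geq1$ the summands are positive and $\lambda>f(j)$. Downward induction on $i+j$ then gives, for $i>j\geq1$,
\[\hat U(i,j)=\lambda(n-1-2j)-\sum_{i'=i}^{n-2-j}\bigl(g(i')-g(j)\bigr)>0.\]
It follows that $\hat U(i,0)=-g(i)+\hat U^+(i+1,0)$ for $1\leq i\leq n-2$. If $\hat U(2,0)\geq0$, then $\hat U(i,0)>0$ for all $i\geq3$, because $g(i)>0$ for $i\geq2$. This would give $\hat U(2,0)=(n-1)(\lambda-f(0))-\frac12<0$. Hence $\hat U(2,0)<0$ and $\hat U(1,0)=\frac12$.

\emph{The perturbation.} Let $\mathcal C$ consist of $(0,0)$, $(1,0)$, $(0,1)$ and all pairs with $i,j\geq1$ and $i+j\leq n-1$. The strict signs just found persist for small $p$, $h$ and $\tau$. Thus $U(i,j)$ has the sign of $i-j$ at the off-diagonal points of $\mathcal C$, and $U(2,0)<0<U(0,2)$. Multiply \eqref{eq_U} by $q^{i+j}$ and sum over $\mathcal C$. Each off-diagonal value $q^{i+j}U(i,j)$ with $(i,j)\in\mathcal C$ appears exactly once on the right-hand side. Each diagonal value with $i\geq1$ appears as its positive part minus its negative part. The points $(2,0)$ and $(0,2)$ contribute nothing. We obtain
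\[U(0,0)=\sum_{(i,j)\in\mathcal C}q^{i+j}R(i,j).\]
The right-hand side is affine in $\tau$ and vanishes at $\tau=0$. We compute its slope from \eqref{eq_sigma}, in the limit $h\to0$. At $(0,0)$ and $(0,1)$, the derivative $\partial_\tau R$ tends to $\Gamma+O(p)$. At the other points of $\mathcal C$ with $i+j\leq n-2$, it tends to $-p\Gamma$. At the $n-2$ points of $\mathcal C$ with $i+j=n-1$,
\[\partial_\tau R(i,j)=\frac{\Gamma}{\chi_\beta(0)}\bigl(G(i)\chi_\beta(j)-\chi_\beta(i)M_\beta(j)\bigr)\longrightarrow-\Gamma.\]
Since $\Gamma\to1$ as $p\to0$, the slope tends to $2-(n-2)<0$. We fix $p$, $h$ and $\tau$ such that $D_n(\alpha,\beta)=U(0,0)<0$.

\emph{Passage to an exponential family.} Let $\nu:=\delta_0+\varepsilon(\delta_{-1}+\delta_1)$, and assign to a type $\theta$ with $0<|\theta|<1$ the natural parameter
\[u_\varepsilon(\theta):=\sgn(\theta)\log\frac{|\theta|}{\varepsilon(1-|\theta|)}.\]
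As $\varepsilon\to0$, we have $P_{u_\varepsilon(\theta)}\to Q_\theta$. Moreover, for $y=c/\log(1/\varepsilon)$,
\[\exp\bigl\{u_\varepsilon(\theta)y-tB(u_\varepsilon(\theta))\bigr\}\longrightarrow\e^{c\sgn(\theta)}(1-|\theta|)^t,\]
locally uniformly in $c$. Move the top atom of $\alpha$ from $1$ to $1-\e^{-1/t^2}$, so that its factor $(1-|\theta|)^t$ equals $\e^{-1/t}$. Let $\mu$ be the normalized image of the resulting measure under $u_\varepsilon$, and let $z$ be its mean.

Now let $t\to0$, with $\varepsilon=\varepsilon(t)\to0$ sufficiently fast. The weights of $\mu$ converge to the normalized weights of $\alpha$. Those of the posterior at $(t,y)$ converge to the normalized weights of $\delta_p+\e^{-2c}(1+\sigma)\gamma$. The mean of the latter measure is strictly increasing in $c$, and it equals that of $\alpha$ when $\e^{2c}=1+\sigma$. Hence the value of $c$ that defines $\mu_{t,z}$ converges to $\frac12\log(1+\sigma)$, and the weights of $\mu_{t,z}$ converge to the normalized weights of $\beta$. The advantage is continuous in the finitely many weights and outcome probabilities, so $\Delta_1(\mu_{0,z},\mu_{t,z})<0$ for all sufficiently small $t$.
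\end{proof}

The inequality in Theorem~\ref{thm_counter} is strict. It therefore survives if a small multiple of a uniform distribution is added to $\mu$, in which case the prior satisfies all assumptions of Theorem~\ref{thm_general}. The construction does use that the information times differ by a small fraction of an observation. We do not know whether \eqref{main} can fail, in any exponential family, when $t-s\geq1$.

\begin{thebibliography}{99}

\bibitem{BW}
E.~Bayraktar and Y.~Wang, \emph{Convex order and preservation of convexity for Bayesian posterior updates}, arXiv:2609.05065, 2026.

\bibitem{B}
D.~A. Berry, \emph{A Bernoulli two-armed bandit}, Ann. Math. Statist. \textbf{43} (1972), 871--897.

\bibitem{BF}
D.~A. Berry and B.~Fristedt, \emph{Bandit problems: Sequential allocation of experiments}, Chapman and Hall, 1985.

\bibitem{DY}
P.~Diaconis and D.~Ylvisaker, \emph{Conjugate priors for exponential families}, Ann. Statist. \textbf{7} (1979), 269--281.

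\bibitem{EW}
E.~Ekstr\"om and Y.~Wang, \emph{Bayesian sequential composite hypothesis testing in discrete time}, ESAIM Probab. Stat. \textbf{26} (2022), 265--282.

\bibitem{GJ}
J.~C. Gittins and D.~M. Jones, \emph{A dynamic allocation index for the sequential design of experiments}, Progress in Statistics (J.~Gani, ed.), North-Holland, 1974, pp.~241--266.

\bibitem{GW}
J.~C. Gittins and Y.-G. Wang, \emph{The learning component of dynamic allocation indices}, Ann. Statist. \textbf{20} (1992), 1625--1636.

\bibitem{Ja}
P.~Jacko, \emph{The finite-horizon two-armed bandit problem with binary responses: A multidisciplinary survey of the history, state of the art, and myths}, arXiv:1906.10173, 2019.

\bibitem{Jo}
V.~M. Joshi, \emph{A conjecture of Berry regarding a Bernoulli two-armed bandit}, Ann. Statist. \textbf{3} (1975), 189--202.

\bibitem{K}
S.~Karlin, \emph{Total positivity, Vol.~I}, Stanford University Press, 1968.

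\bibitem{RW}
U.~Rieder and H.~Wagner, \emph{Structured policies in the sequential design of experiments}, Ann. Oper. Res. \textbf{32} (1991), 165--188.

\bibitem{W}
W.~Whitt, \emph{Uniform conditional variability ordering of probability distributions}, J. Appl. Probab. \textbf{22} (1985), 619--633.

\bibitem{Ya}
Y.-C. Yao, \emph{Some results on the Gittins index for a normal reward process}, Time Series and Related Topics, IMS Lecture Notes Monogr. Ser., vol.~52, 2006, pp.~284--294.

\bibitem{Y1}
Y.~Yu, \emph{Prior ordering and monotonicity in Dirichlet bandits}, arXiv:1101.4903, 2011.

\bibitem{Y2}
Y.~Yu, \emph{Structural properties of Bayesian bandits with exponential family distributions}, arXiv:1103.3089, 2011.

\end{thebibliography}
\end{document}
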